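\documentclass{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Inc}{Inc}
\DeclareMathOperator{\conv}{conv}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Mh}{\widehat M_{\mathrm{fac}}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\eb}{\mathbf e}
\newcommand{\one}{\mathbf 1}

\title{Facet-normal matroids and projectively unique order polytopes}
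\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{order polytopes, flow polytopes, projective uniqueness, realization spaces, slack ideals}
\subjclass[2020]{Primary 52B40; Secondary 52B20, 05B35, 06A07.}

\begin{document}

\begin{abstract}
A polytope is projectively unique if its face lattice determines it up to a projective transformation.
Bogart--Gouveia--Torres showed that the order polytope of a ranked poset without a three-element antichain has this property, and even the stronger property of being graphic. The unranked case was left open.
We settle that case and decide the question for all finite posets: an order polytope is projectively unique if and only if it is graphic, if and only if the elements incomparable to any given element form a connected or empty subposet.
We also prove that the realization space of every order polytope is a contractible manifold, and we compute its dimension. This extends a theorem of Adiprasito--Kalmanovich--Nevo on cubes.
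Finally, we characterize the projectively unique flow polytopes.
The proofs follow the facet-normal matroid of Higashitani--Ohsugi through all realizations of a polytope.
\end{abstract}

\maketitle

\section{Introduction}
All posets in this paper are finite and nonempty.
The realization space of a polytope parametrizes the polytopes with the same face lattice.
By the universality theorems of Mn\"ev \cite{Mnev} and Richter-Gebert \cite{RG}, it can have the homotopy type of any finite simplicial complex.
Few families in unbounded dimension are understood. One of them is the family of cubes, whose realization spaces were shown to be contractible by Adiprasito--Kalmanovich--Nevo \cite{AKN}.
The most rigid polytopes are the \emph{projectively unique} ones, all of whose realizations are projectively equivalent; see McMullen \cite{McM} and Adiprasito--Ziegler \cite{AZ}.
Gouveia--Macchia--Thomas--Wiebe \cite{GMTW2} introduced an algebraic strengthening of this property: a polytope is \emph{graphic} if its slack ideal is the toric ideal of its vertex-facet non-incidence graph.

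Stanley's order polytopes $\Oc(P)$ \cite{Stanley} include both the simplices, which are projectively unique, and the cubes, which are not from dimension three on.
Bogart--Gouveia--Torres \cite{BGT} proved that $\Oc(P)$ is graphic if $P$ is ranked and has no antichain of size three.
Their proof builds $\Oc(P)$ by McMullen's operations, and it leaves open whether the conclusion holds for all posets with no antichain of size three.
To our knowledge, this is the best previous result on projective uniqueness of order polytopes.

Our aim is to answer this question, and more generally to determine all realizations of all order polytopes.
We use an idea of Higashitani--Ohsugi \cite{HO}.
They attached to a polytope the matroid of its facet normals, observed that it is graphic for order polytopes and cographic for flow polytopes, and applied it to pyramids in order to decide when a flow polytope is an order polytope.
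The matroid $\Mh(Q)$ of the lateral facets of a pyramid over $Q$ is a projective invariant of $Q$.
We compare its values on different realizations of the same face lattice.

Let $H(P)$ be the Hasse diagram of $P\cup\{\hat0,\hat1\}$.
For $c\in P$, let $\Inc(c)$ be the subposet of elements incomparable to $c$.
Our first main theorem is the following.

\begin{thm}\label{thm:main1}
For a poset $P$, the following four statements are equivalent:
\begin{enumerate}[label={\rm (\roman*)}]
\item for every $c\in P$, the poset $\Inc(c)$ is connected or empty;
\item $\Oc(P)$ is graphic;
\item $\Oc(P)$ is projectively unique;
\item for every polytope $Q$ combinatorially equivalent to $\Oc(P)$, the matroid $\Mh(Q)$ is isomorphic to the cycle matroid of $H(P)$.
\end{enumerate}
\end{thm}

The implication (ii) $\Rightarrow$ (iii) holds for all polytopes \cite{GMTW2}, and (iii) $\Rightarrow$ (iv) expresses the projective invariance of $\Mh$.
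It remains to prove (i) $\Rightarrow$ (ii) and (iv) $\Rightarrow$ (i).
Both concern the edges of $H(P)$ at an element $c$, which form a cut of $H(P)$.
We show that the normals of the other edges fail to span in every realization if $\Inc(c)$ is connected or empty, and that they span in some realization otherwise.

\begin{example}
If $P$ has no antichain of size three, then every $\Inc(c)$ is a chain or empty.
Hence $\Oc(P)$ is graphic, which answers the question above.

Condition (i) is much less restrictive than this.
Let $P$ be the crown on $a_1,a_2,a_3,b_1,b_2,b_3$, where $a_i<b_j$ for $i\neq j$.
Then $\Inc(a_1)=\{a_2,a_3,b_1\}$ is connected, and so is every other $\Inc(c)$ by symmetry.
Thus $\Oc(P)$ is projectively unique although it has a $3$-cube as a face.
See also Corollary~\ref{cor:count}.
\end{example}

We next describe the realizations when (i) fails.
Let $\Rc(Q)$ be the space of labelled realizations of $Q$ modulo affine transformations.
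Let $m(c)$ be the number of connected components of $\Inc(c)$, so that $m(c)=0$ if $\Inc(c)$ is empty.

\begin{thm}\label{thm:main2}
For every poset $P$, the space $\Rc(\Oc(P))$ is homeomorphic to a contractible open subset of $\RR^{m(P)}$, where $m(P)=\sum_{c\in P}m(c)$.
\end{thm}

For an antichain, this is the contractibility theorem of \cite{AKN}.

Finally, we turn to the cographic side.
Let $G$ be a directed acyclic graph with a unique source $s$ and a unique sink $t$, whose unit flow polytope $\Fc(G)$ is not a point.
Let $\widetilde G$ be its complete contraction (Section~\ref{sec:flowprelim}).
If $\widetilde G\cup\{st\}$ is planar, then $\Fc(G)$ is equivalent to an order polytope \cite{MMS}, and otherwise it is not \cite{HO}.
The next theorem covers both cases.

\begin{thm}\label{thm:main3}
The following statements are equivalent:
\begin{enumerate}[label={\rm (\roman*)}]
\item the undirected multigraph underlying $\widetilde G\setminus\{s,t\}$ is a forest;
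\item $\Fc(G)$ is graphic;
\item $\Fc(G)$ is projectively unique;
\item $\Mh(Q)\cong\Mh(\Fc(G))$ for every polytope $Q$ combinatorially equivalent to $\Fc(G)$.
\end{enumerate}
\end{thm}

For instance, if $G$ is the complete directed acyclic graph on $n\geq5$ vertices, then $\widetilde G\setminus\{s,t\}$ is a complete graph on $n-4$ vertices.
So the Chan--Robbins--Yuen polytope $\Fc(G)$ is projectively unique exactly when $n\leq6$.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:prelim} fixes notation and collects general facts on realizations.
Section~\ref{sec:rigid} proves (i) $\Rightarrow$ (ii) in Theorem~\ref{thm:main1}.
Section~\ref{sec:space} proves Theorem~\ref{thm:main2}, and Section~\ref{sec:converse} deduces (iv) $\Rightarrow$ (i) in Theorem~\ref{thm:main1}.
Flow polytopes are treated in Section~\ref{sec:flow}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Order polytopes}
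Let $P$ be a poset with $d$ elements.
For $X\subset P$, write $\up X$ and $\dn X$ for the filter and the order ideal generated by $X$, and put $X^+=\up X\setminus X$.
We omit braces around single elements, so $c^+=\{p\in P:p>c\}$.
We call $X$ \emph{convex} if $\up X\cap\dn X=X$; in this case $X^+$ is a filter.
We call $X$ \emph{connected} if its comparability graph is connected.
An element $p$ is \emph{addable} to a filter $F$ if $p\notin F$ and $p^+\subset F$. We then write $F+p$ for the filter $F\cup\{p\}$.

Every component $K$ of $\Inc(c)$ is convex and satisfies $\up K\subset K\cup c^+$.
Hence $K\cup c^+$ is a filter, and every maximal element of $K$ is addable to $c^+$.

The order polytope $\Oc(P)\subset\RR^P$ consists of the order-preserving maps $P\to[0,1]$.
We use the following facts from \cite{Stanley}, with the conventions $x_{\hat0}=0$, $x_{\hat1}=1$ and $\widehat F=F\cup\{\hat1\}$.
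\begin{itemize}
\item The polytope $\Oc(P)$ has dimension $d$. Its vertices are the indicator vectors $\chi_F$ of the filters $F$.
\item Its facets are given by $x_p=x_q$ for the edges $p\lessdot q$ of $H(P)$. We identify facets with edges. The facet $p\lessdot q$ misses $\chi_F$ if and only if $p\notin\widehat F$ and $q\in\widehat F$.
\item For filters $F\subset F'$, the set $[F,F']:=\conv\{\chi_E:E\text{ is a filter},\ F\subset E\subset F'\}$ is a face of dimension $|F'\setminus F|$. The facets containing it are the edges with both ends in $\widehat F$ and the edges with both ends outside $\widehat{F'}$.
\end{itemize}

\subsection{Flow polytopes}\label{sec:flowprelim}
The flow polytope $\Fc(G)$ is the convex hull of the indicator vectors of the directed $s$--$t$ paths of $G$.
Parallel edges are allowed, and vertices other than $s,t$ are called \emph{internal}.
An edge is \emph{idle} if it is the only edge leaving its tail or the only edge entering its head.
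Contracting idle edges as long as possible gives the \emph{complete contraction} $\widetilde G$.
By \cite[Proposition~2.2 and Lemma~2.4]{HO}, the graph $\widetilde G$ is well defined, $\Fc(G)$ is affinely equivalent to $\Fc(\widetilde G)$, and the equations $x_e=0$ give a bijection from the edges of $\widetilde G$ to the facets of $\Fc(\widetilde G)$.

\subsection{Realizations and slack ideals}
Let $Q$ be a polytope of dimension $d\geq1$. We denote its vertices by $\alpha$ and its facets by $e$.
A \emph{labelled realization} of $Q$ is a family of points $w_\alpha\in\RR^d$ which are the vertices of a polytope with the same vertex-facet incidences as $Q$.
These families, modulo the affine group and with the quotient topology, form $\Rc(Q)$.

Let $R$ be a commutative ring and $V=R^{d+1}$.
An \emph{$R$-realization} of $Q$ consists of vectors $v_\alpha\in V$ and functionals $n_e\in V^*$ such that $n_e(v_\alpha)$ is zero if $\alpha\in e$ and is a unit otherwise.
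The matrix $(n_e(v_\alpha))$ is its \emph{slack matrix}.
A labelled realization gives an $\RR$-realization, in which $v_\alpha=(1,w_\alpha)$ and the $n_e$ are the homogenized facet inequalities.
For $\Oc(P)$ and $\Fc(G)$, the usual facet inequalities give slack matrices with entries $0$ and $1$.

For a face $\Phi$ of $Q$, possibly empty, put
\[
V_\Phi=\operatorname{span}\{v_\alpha:\alpha\in\Phi\},\qquad N_\Phi=\operatorname{span}\{n_e:e\supset\Phi\}.
\]
The following standard lemma says that the flats of the facet-normal matroid which come from faces have the same rank in every realization.

\begin{lem}\label{lem:flat}
In every $R$-realization of $Q$, the following hold.
\begin{enumerate}[label={\rm (\alph*)}]
\item If $\emptyset=\Phi_{-1}\subset\Phi_0\subset\dots\subset\Phi_d=Q$ is a maximal flag of faces and $\alpha_i$ is a vertex in $\Phi_i\setminus\Phi_{i-1}$, then $v_{\alpha_0},\dots,v_{\alpha_d}$ is a basis of $V$.
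\item For a face $\Phi$ of dimension $k$, the modules $V_\Phi$ and $N_\Phi$ are free of ranks $k+1$ and $d-k$, and each is the annihilator of the other.
\item If $\Phi$ is a facet of a face $\Phi'$, and $e$ contains $\Phi$ but not $\Phi'$, then $N_\Phi=N_{\Phi'}+Rn_e$.
\end{enumerate}
\end{lem}

\begin{proof}
Given a flag as in (a), choose facets $e_0,\dots,e_d$ such that $e_i$ contains $\Phi_{i-1}$ but not $\Phi_i$.
The matrix $(n_{e_i}(v_{\alpha_j}))$ is triangular with units on the diagonal.
Hence both families are bases, which proves (a).
Moreover, the span of $v_{\alpha_0},\dots,v_{\alpha_k}$ and the span of $n_{e_{k+1}},\dots,n_{e_d}$ are annihilators of each other.
They lie in $V_{\Phi_k}$ and $N_{\Phi_k}$, respectively, and $N_{\Phi_k}$ vanishes on $V_{\Phi_k}$.
So they are equal to these modules, which proves (b).
For (c), take a flag with $\Phi_k=\Phi$ and $\Phi_{k+1}=\Phi'$, and choose $e_{k+1}=e$.
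\end{proof}

In particular, the slack matrix of an $\RR$-realization has rank $d+1$.
The next statement is therefore a reformulation of the characterization of slack matrices in \cite[Section~2]{GMTW1}.

\begin{prop}[\cite{GMTW1}]\label{prop:slack}
Suppose that an $\RR$-realization of $Q$ has a nonnegative slack matrix and that $v_\alpha=(1,w_\alpha)$ for all $\alpha$.
Then $(w_\alpha)$ is a labelled realization of $Q$.
\end{prop}

Let $S(\xi)$ be the matrix with an indeterminate $\xi_{\alpha e}$ in position $(\alpha,e)$ if $\alpha\notin e$, and with zeros elsewhere.
The \emph{slack ideal} $I_Q\subset\CC[\xi]$ is the ideal of $(d+2)$-minors of $S(\xi)$, saturated by the product of all indeterminates.
Let $T_Q$ be the kernel of the homomorphism to a polynomial ring given by $\xi_{\alpha e}\mapsto\sigma_\alpha\tau_e$.
The polytope $Q$ is \emph{graphic} if $I_Q=T_Q$ \cite{GMTW2}.
This use of the word is unrelated to graphic matroids.

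\begin{lem}\label{lem:graphic}
Suppose that $Q$ has a slack matrix $S$ with entries $0$ and $1$.
Suppose also that, for every commutative $\CC$-algebra $R$, the slack matrix of every $R$-realization is obtained from $S$ by multiplying rows and columns by units.
Then $Q$ is graphic.
\end{lem}

\begin{proof}
The matrix $(\sigma_\alpha\tau_eS_{\alpha e})$ has rank $d+1$, and $T_Q$ is a prime ideal containing no monomial. Hence $I_Q\subset T_Q$.
Now let $R=\CC[\xi^{\pm1}]/I_Q\CC[\xi^{\pm1}]$. Since $I_Q$ is saturated, it is the kernel of $\CC[\xi]\to R$.
Over $R$, the $(d+2)$-minors of $S(\xi)$ vanish, and the triangular $(d+1)$-minor given by a flag is a unit.
Thus $S(\xi)$ factors through $R^{d+1}$, so it is the slack matrix of an $R$-realization.
By hypothesis, $\xi_{\alpha e}=\sigma_\alpha\tau_e$ in $R$ for suitable $\sigma_\alpha,\tau_e\in R$.
Hence $T_Q\subset I_Q$.
\end{proof}

\subsection{Facet-normal matroids}
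We refer to \cite{Oxley} for matroids.
For a polytope $Q$, let $\Mh(Q)$ be the matroid on the facets of $Q$ represented by the homogenized facet inequalities $n_e$.
It is the facet-normal matroid \cite[Section~3]{HO} of a pyramid over $Q$, with the base deleted.
A projective equivalence of polytopes lifts to a linear isomorphism of the cones over them, so $\Mh$ is a projective invariant.

As in \cite[Propositions~3.3 and 3.4]{HO}, the functionals $x_q-x_p$ show that $\Mh(\Oc(P))$ is the cycle matroid of $H(P)$, while $\Mh(\Fc(G))$ is the cographic matroid of the graph obtained from $\widetilde G$ by identifying $s$ and $t$.

\begin{lem}\label{lem:semi}
Let $Q_\tau$ be a continuous family of labelled realizations of $Q$, defined for real $\tau$ near $0$.
Suppose that some set of facets is spanning in $\Mh(Q_\tau)$ for all $\tau\neq0$, but not in $\Mh(Q_0)$.
Then $\Mh(Q_\tau)\not\cong\Mh(Q_0)$ for all small $\tau\neq0$.
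\end{lem}

\begin{proof}
The facet hyperplanes vary continuously, so every basis of $\Mh(Q_0)$ remains a basis for small $\tau$.
The given set contains a further basis when $\tau\neq0$. So the two matroids have different numbers of bases.
\end{proof}

\section{Proof of {\rm (i)} $\Rightarrow$ {\rm (ii)} in Theorem~\ref{thm:main1}}\label{sec:rigid}

Fix an $R$-realization of $\Oc(P)$, and write $v_F$ for the vector attached to a filter $F$.
Contracting two disjoint connected subgraphs of $H(P)$ makes all edges between them parallel.
The next lemma transports this property of the cycle matroid to an arbitrary realization.

\begin{lem}\label{lem:key}
Let $K$ be a component of $\Inc(c)$.
Then there are units $\lambda,\mu\in R$ such that
\[
\lambda v_{\up c}-\mu v_{c^+}\in V_{[K\cup c^+,\,P]}.
\]
\end{lem}

\begin{proof}
Put $\Phi=[K\cup c^+,P]$, a face of dimension $d-|K|-|c^+|$.
Let $\Phi'$ be the intersection of the facets given by the edges with both ends in $K$ or both ends in $c^+\cup\{\hat1\}$.
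Since $K$ is convex and connected, $\Phi'$ consists of the points of $\Oc(P)$ which are constant on $K$ and equal to $1$ on $c^+$.
Hence $\dim\Phi'\leq\dim\Phi+1$.
The face $\Phi'$ contains $\Phi$, and it contains $\chi_{c^+}$ and $\chi_{\up c}$, which are not in $\Phi$.
So $\Phi$ is a facet of $\Phi'$.

Choose an edge $e$ from a maximal element of $K$ to an element of $c^+\cup\{\hat1\}$.
The facet $e$ contains $\Phi$ and misses both $\chi_{c^+}$ and $\chi_{\up c}$.
Thus $\lambda=n_e(v_{c^+})$ and $\mu=n_e(v_{\up c})$ are units.
The vector $\lambda v_{\up c}-\mu v_{c^+}$ is annihilated by $n_e$ and by $N_{\Phi'}$.
By Lemma~\ref{lem:flat}(c) it is annihilated by $N_\Phi$, so it lies in $V_\Phi$ by Lemma~\ref{lem:flat}(b).
\end{proof}

Lemma~\ref{lem:key} is a projective analogue of the Minkowski indecomposability of $\Oc(K)$ for connected $K$; compare \cite{HPS}.

\begin{proof}[Proof of (i) $\Rightarrow$ (ii) in Theorem~\ref{thm:main1}]
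Assume (i).
If $\Inc(c)$ is nonempty, let $z_c$ be the vector given by Lemma~\ref{lem:key} for $K=\Inc(c)$.
Otherwise, let $z_c=v_{\up c}-v_{c^+}$.

We claim that $n_e(z_c)=0$ for every edge $e=(p\lessdot q)$ not incident with $c$.
If $p\in\Inc(c)\cup c^+$, then both ends of $e$ lie in $\Inc(c)\cup c^+\cup\{\hat1\}$, and the claim follows from the choice of $z_c$.
Otherwise $p<c$. Since $q$ covers $p$ and $q\neq c$, we do not have $q\geq c$.
Then $n_e$ vanishes on both $v_{\up c}$ and $v_{c^+}$. This proves the claim.

Suppose that $c$ is addable to $F$.
No facet containing the segment $[F,F+c]$ is an edge at $c$.
By the claim and Lemma~\ref{lem:flat}(b), there are $\lambda_F,\mu_F\in R$ with
\begin{equation}\label{eq:line}
z_c=\lambda_Fv_{F+c}-\mu_Fv_F.
\end{equation}
Choose edges $e_-=(u\lessdot c)$ and $e_+=(c\lessdot u')$ of $H(P)$. Then
\[
n_{e_-}(z_c)=\lambda_F\,n_{e_-}(v_{F+c}),\qquad n_{e_+}(z_c)=-\mu_F\,n_{e_+}(v_F),
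\]
where $n_{e_-}(v_{F+c})$ and $n_{e_+}(v_F)$ are units.
The case $F=c^+$ shows that $n_{e_-}(z_c)$ and $n_{e_+}(z_c)$ are units.
Hence $\lambda_F$ and $\mu_F$ are units for every $F$.

Apply \eqref{eq:line} along a maximal chain of filters. By Lemma~\ref{lem:flat}(a), the vectors $v_\emptyset$ and $z_c$ $(c\in P)$ form a basis of $V$.
By \eqref{eq:line} and induction on $|F|$, we can write
\[
v_F=\kappa_F\Bigl(v_\emptyset+\sum_{c\in F}\rho_{c,F}\,z_c\Bigr)
\]
with units $\kappa_F$ and $\rho_{c,F}$.
Comparing coefficients in \eqref{eq:line} gives $\rho_{c,F+b}=\rho_{c,F}$ whenever $c\in F$ and $b$ is addable to $F$.
Every filter containing $c$ is obtained from $\up c$ by such additions, so $\rho_{c,F}=\rho_c$ does not depend on $F$.

In the basis consisting of $v_\emptyset$ and the vectors $\rho_cz_c$, we therefore have $v_F=\kappa_F(1,\chi_F)$.
By Lemma~\ref{lem:flat}(b) for the facet $e$, each $n_e$ is a unit multiple of the usual facet inequality of $\Oc(P)$.
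Lemma~\ref{lem:graphic} now shows that $\Oc(P)$ is graphic.
\end{proof}

\begin{cor}\label{cor:count}
There are at least $2^{d^2/4-O(d\log d)}$ combinatorial types of graphic order polytopes of dimension $d$.
\end{cor}

\begin{proof}
Let $P=A\sqcup B$ with $|A|=\lfloor d/2\rfloor$ and $|B|=\lceil d/2\rceil$.
Include each relation $a<b$ with $a\in A$ and $b\in B$ independently with probability $1/2$.
By a union bound, the following holds with probability tending to $1$: for any three distinct elements $a,a',a''$ on the same side, at least three elements on the other side are comparable to $a'$ and $a''$ but not to $a$.
In this case every $\Inc(c)$ is connected and $H(P)$ is $3$-connected.

If two such posets have combinatorially equivalent order polytopes, then these polytopes are projectively equivalent.
So their Hasse diagrams have isomorphic cycle matroids, and they are isomorphic graphs by Whitney's $2$-isomorphism theorem \cite[Section~5.3]{Oxley}.
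Hence each combinatorial type arises from at most $(d+2)!$ of these $(1-o(1))2^{\lfloor d^2/4\rfloor}$ posets.
\end{proof}

\section{The realization space of an order polytope}\label{sec:space}

In this section $V=\RR\oplus\RR^P$, with coordinates $x_0$ and $x_p$ $(p\in P)$.
We write $\eb_p$ for the unit vectors of $\RR^P$.

\subsection{The parameters}
Let $\eta=(\eta_{pb})_{p,b\in P}$ be a real matrix with $\eta_{pb}=0$ unless $p$ and $b$ are incomparable. Put
\[
L_p=x_0+\sum_{b\in\Inc(p)}\eta_{pb}x_b,\qquad y_p=L_p-x_p.
\]
For a filter $F$, let $A_F=(\delta_{pb}-\eta_{pb})_{p,b\in F}$ and $D(F)=\det A_F$, with $D(\emptyset)=1$.
If $D(F)\neq0$, then there is a unique vector $v_F\in V$ satisfying
\begin{equation}\label{eq:vertex}
x_0=1,\qquad x_p=0\quad(p\notin F),\qquad y_p=0\quad(p\in F).
\end{equation}
For $\eta=0$, this is $(1,\chi_F)$.
Suppose that $p$ is addable to $F$ and that $D(F)$ and $D(F+p)$ are nonzero.
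Cramer's rule and the Schur complement formula give
\begin{equation}\label{eq:cramer}
D(F+p)\,x_p(v_{F+p})=\det\begin{pmatrix}A_F&\one\\-(\eta_{pb})_{b\in F}&1\end{pmatrix}=D(F)\,L_p(v_F),
\end{equation}
where $\one$ is a column of ones.

Let $\Omega$ be the set of matrices $\eta$ satisfying the following three conditions.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} $D(F)>0$ for every filter $F$.
\item\label{C2} $L_p(v_F)>0$ whenever $p$ is addable to $F$.
\item\label{C3} For every $c\in P$ and every component $K$ of $\Inc(c)$, there is $\varepsilon_{c,K}\in\RR$ such that
\[
\eta_{pc}=\varepsilon_{c,K}\,L_p(v_{c^+})\qquad\text{for all }p\in K.
\]
\end{enumerate}
Note that $0\in\Omega$. If $\eta\in\Omega$ and $p$ is addable to $F$, then \eqref{eq:cramer} gives
\begin{equation}\label{eq:pos}
y_p(v_F)=L_p(v_F)>0,\qquad x_p(v_{F+p})>0.
\end{equation}

\begin{lem}\label{lem:open}
The map $\eta\mapsto(\varepsilon_{c,K})$ is a homeomorphism from $\Omega$ onto an open neighborhood of $0$ in $\RR^{m(P)}$.
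\end{lem}

\begin{proof}
If $p$ is maximal in $K$, then $L_p(v_{c^+})>0$ by \ref{C2}.
Hence $\varepsilon_{c,K}$ is unique and depends continuously on $\eta$.

Conversely, $v_{c^+}$ and the numbers $L_p(v_{c^+})$ depend only on the columns of $\eta$ indexed by $c^+$.
So \ref{C3} determines the columns of $\eta$ from $(\varepsilon_{c,K})$ one after another, starting with the maximal elements of $P$.
This defines a continuous inverse on the open set where the successive determinants $D(c^+)$ are nonzero.
On that set, \ref{C1} and \ref{C2} are open conditions.
\end{proof}

\subsection{From realizations to parameters}
Let $(w_F)$ be a labelled realization of $\Oc(P)$.
List $P$ as $c_1,\dots,c_d$ so that each $F_i=\{c_1,\dots,c_i\}$ is a filter.
The face $[\emptyset,F_i]$ contains the vertices of $\up c_i$ and $c_i^+$, while its facet $[\emptyset,F_{i-1}]$ contains only the latter.
Hence the vectors $w_{\up c}-w_{c^+}$ form a basis.
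So every class in $\Rc(\Oc(P))$ has a unique \emph{normalized} representative, that is, one with
\[
w_\emptyset=0,\qquad w_{\up c}-w_{c^+}=\eb_c\quad(c\in P).
\]
This representative depends continuously on the class.

\begin{prop}\label{prop:necessary}
For every normalized realization $(w_F)$, there is a unique $\eta\in\Omega$ such that the vectors $v_F=(1,w_F)$ satisfy \eqref{eq:vertex}.
It depends continuously on $(w_F)$.
\end{prop}

\begin{proof}
Let $F$ be a filter.
The space $V_{[\emptyset,F]}$ has dimension $|F|+1$ and contains $v_\emptyset$ and $\eb_c$ for $c\in F$. Hence it equals $\RR\oplus\RR^F$.
In particular, $x_p(v_F)=0$ for $p\notin F$.
Lemma~\ref{lem:flat}(a), applied to a maximal chain of filters through $F$, gives $V_{[\emptyset,F]}+V_{[F,P]}=V$.
Comparing dimensions, we see that these two spaces meet in $\RR v_F$. Therefore
\begin{equation}\label{eq:compl}
V=V_{[F,P]}\oplus\RR^F.
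\end{equation}

Take $F=\up p$ in \eqref{eq:compl}.
It shows that the restriction of $x_p$ to $V_{[\up p,P]}$ is a unique linear combination of $x_0$ and the $x_b$ with $b\notin\up p$.
Evaluating at $v_{\up p}=v_{p^+}+\eb_p$ shows that the coefficient of $x_0$ is $1$.
For $b<p$, evaluating at $\eb_b=v_{\up b}-v_{b^+}\in V_{[\up p,P]}$ shows that the coefficient of $x_b$ is $0$.
This defines $L_p$, and hence $\eta$, uniquely and continuously. The equations \eqref{eq:vertex} hold.

Next we prove the inequalities \eqref{eq:pos}.
The functional $y_p$ vanishes on the facet $[\up p,P]$ of the face $[p^+,P]$, and $y_p(v_{p^+})=1$.
By convexity, $y_p(v_F)>0$ whenever $p$ is addable to $F$.
Similarly, $x_p$ vanishes on the facet $[\emptyset,P\setminus\dn p]$ of the face $[\emptyset,(P\setminus\dn p)+p]$, and $x_p(v_{\up p})=1$.
Hence $x_p(v_{F+p})>0$.

Evaluating along a maximal chain of filters from $\emptyset$ to $F$ gives a triangular matrix with positive diagonal, so the functionals $y_p$ $(p\in F)$ are linearly independent.
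Their common kernel is therefore $V_{[F,P]}$, and \eqref{eq:compl} shows that $A_F$ is invertible.
Now \ref{C2} holds by \eqref{eq:pos}, and \ref{C1} follows from \eqref{eq:cramer} by induction on $|F|$.

Finally, let $K$ be a component of $\Inc(c)$.
By Lemma~\ref{lem:key}, the space $V_{[K\cup c^+,P]}$ contains a vector $z=\eb_c-\varepsilon v_{c^+}$ with $\varepsilon\in\RR$.
For $p\in K$, both $x_p$ and $y_p$ vanish at $z$.
Hence $0=L_p(z)=\eta_{pc}-\varepsilon L_p(v_{c^+})$, which is \ref{C3}.
\end{proof}

\subsection{From parameters to realizations}
Let $\eta\in\Omega$. For a nonempty convex set $K\subset P$, put
\[
\Lambda_K=\{x\in V:\ x_u=0\text{ for }u\in\dn K,\quad y_u(x)=0\text{ for }u\in K^+\}.
\]
This space contains $v_F$ for every filter $F$ with $K^+\subset F$ and $F\cap\dn K=\emptyset$.

\begin{lem}\label{lem:rankone}
If $K$ is nonempty, convex and connected, then the restrictions to $\Lambda_K$ of the functionals $L_p$ $(p\in K)$ span a space of dimension at most one.
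\end{lem}

\begin{proof}
Let $J=P\setminus(\up K\cup\dn K)$. Since $A_{K^+}$ is invertible, we have $\dim\Lambda_K=|J|+1$.
For $c\in J$, the set $K$ lies in a single component $K_c$ of $\Inc(c)$. Put
\[
z_c=\eb_c-\varepsilon_{c,K_c}v_{c^+}.
\]
Then $x_u(z_c)=0$ for $u\notin\up c$, and in particular for $u\in\dn K$.
Also $y_u(z_c)=0$ for $u\in c^+$ by \eqref{eq:vertex}, and for $u\in K_c$ by \ref{C3}.
Since $\up K\subset K_c\cup c^+$, it follows that $z_c\in\Lambda_K$ and that $L_p(z_c)=0$ for all $p\in K$.
The matrix $(x_b(z_c))_{b,c\in J}$ is unitriangular with respect to a linear extension.
So the vectors $z_c$ span a hyperplane of $\Lambda_K$, on which all $L_p$ with $p\in K$ vanish.
\end{proof}

\begin{prop}\label{prop:sufficient}
For every $\eta\in\Omega$, the vectors $v_F=(1,w_F)$ defined by \eqref{eq:vertex} give a normalized realization of $\Oc(P)$.
\end{prop}

\begin{proof}
The vector $v_{c^+}+\eb_c$ satisfies the equations defining $v_{\up c}$, and $w_\emptyset=0$. This is the normalization.
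By Proposition~\ref{prop:slack}, it suffices to find, for each edge $p\lessdot q$ of $H(P)$, a functional $n$ which is positive at $v_F$ if $p\notin\widehat F$ and $q\in\widehat F$, and zero at all other $v_F$.

If $p=\hat0$, take $n=x_q$. If $q=\hat1$, take $n=y_p$. These choices work by \eqref{eq:vertex} and \eqref{eq:pos}.

Now let $p,q\in P$, and put $W=\{p,q\}^+=\up p\setminus\{p,q\}$.
We have $L_p(v_W)=1$, because $W\cap\Inc(p)=\emptyset$.
Also $\gamma:=L_q(v_W)>0$, because $q$ is addable to $W$.
By Lemma~\ref{lem:rankone}, the functional $\gamma y_p-y_q$ vanishes on $\Lambda_{\{p,q\}}$.
It is therefore a combination of the equations of this space. So there is a functional $n$ with two expressions
\begin{equation}\label{eq:n}
n=\gamma y_p-y_q+\sum_{u\in W}a_uy_u=\sum_{u\leq q}a'_ux_u.
\end{equation}
They show that $n(v_F)=0$ if $p\in F$ or $q\notin F$.
The first one also shows that $n(v_F)=\gamma L_p(v_F)>0$ if $p$ is addable to $F$.

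Let $F$ be any filter with $q\in F$ and $p\notin F$.
Since $q$ covers $p$, the element $p$ is addable to the filter $F\cup(P\setminus\dn q)$.
We can reach this filter from $F$ by adding elements outside $\dn q$ one at a time.
It is thus enough to prove the following: if $b\notin\dn q$ is addable to $F$, then $n(v_{F+b})$ is a positive multiple of $n(v_F)$.

The set $K=F\cap\dn q$ is convex and connected, and $E=F\setminus K$ is a filter.
The element $b$ is addable to $E$, and $q$ is addable to both $E$ and $E+b$.
Both $v_E$ and $v_{E+b}$ lie in $\Lambda_K$. Put
\[
z=L_q(v_E)\,v_{E+b}-L_q(v_{E+b})\,v_E.
\]
Then $L_q(z)=0$, while $L_q$ is not zero on $\Lambda_K$.
By Lemma~\ref{lem:rankone}, $y_u(z)=L_u(z)=0$ for all $u\in K$.
Thus $z$ satisfies $y_u=0$ for $u\in F$ and $x_u=0$ for $u\notin F+b$.
These equations define a two-dimensional space with basis $v_F,v_{F+b}$, so we can write $z=\lambda v_{F+b}-\mu v_F$.
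Evaluating $x_b$ and $y_b$ on the two expressions for $z$ gives
\[
\lambda\,x_b(v_{F+b})=L_q(v_E)\,x_b(v_{E+b}),\qquad \mu\,y_b(v_F)=L_q(v_{E+b})\,y_b(v_E).
\]
By \eqref{eq:pos}, both $\lambda$ and $\mu$ are positive.
Finally, $n(z)=0$ by the second expression in \eqref{eq:n}.
Hence $n(v_{F+b})=(\mu/\lambda)\,n(v_F)$, as required.
\end{proof}

\subsection{Contractibility}
We contract $\Omega$ one column at a time.
For cubes, this is close in spirit to the use of normal transformations in \cite{AKN}.
For general posets, the order of the columns matters.

\begin{prop}\label{prop:contract}
The space $\Omega$ is contractible.
\end{prop}

\begin{proof}
For an order ideal $B$, let $\Omega_B$ be the set of $\eta\in\Omega$ whose columns indexed by $B$ are zero.
Then $\Omega_\emptyset=\Omega$ and $\Omega_P=\{0\}$.
Let $c$ be minimal in $P\setminus B$, and let $\eta\in\Omega_B$.
For $0\leq\tau\leq1$, let $\eta^\tau$ be obtained from $\eta$ by multiplying column $c$ by $\tau$.
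We show that $\eta^\tau\in\Omega_B$.
This gives a deformation retraction of $\Omega_B$ onto $\Omega_{B\cup\{c\}}$, and the proposition follows by induction.

Since the columns in $B$ vanish, \eqref{eq:vertex} gives
\begin{equation}\label{eq:zero}
D(F)=D(F\setminus B),\qquad L_p(v_F)=L_p(v_{F\setminus B})
\end{equation}
for all filters $F$ and all $p\in P$. For $\eta^0$, the same holds with $B\cup\{c\}$ in place of $B$.

We first check \ref{C1} and \ref{C2} for a filter $F$.
If $c\notin F$, the quantities involved do not depend on $\tau$.
So assume that $c\in F$, and put $E=F\setminus(B\cup\{c\})$.
The determinant $D(F)$ is an affine function of $\tau$, and its value at $\tau=0$ is $D(E)>0$. This proves \ref{C1}.

Let $p$ be addable to $F$.
By the determinant in \eqref{eq:cramer}, the product $D(F)L_p(v_F)$ is also affine in $\tau$. Its value at $\tau=0$ is $D(E)L_p(v_E)$.
Hence \ref{C2} follows once we know that $L_p(v_E)>0$ for the matrix $\eta$.
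Since $p\notin F$, there are two cases.

\medskip
\noindent{\bf Case 1.} ($p$ and $c$ are incomparable.)
The filter $E'=E\cup p^+$ satisfies $E'\setminus B=E$, and $p$ is addable to it.
By \eqref{eq:zero}, we have $L_p(v_E)=L_p(v_{E'})>0$.

\medskip
\noindent{\bf Case 2.} ($p<c$.)
Let $K=\up p\cap\dn c$, so that $K^+=\up p\setminus\dn c\subset F\setminus\{c\}$.
The filter $E'=E\cup K^+$ satisfies $E'\setminus B=E$, and it is disjoint from $\dn c$.
So $v_{E'}$ and $v_{K^+}$ lie in $\Lambda_K$.
Since $L_p(v_{K^+})=1$, Lemma~\ref{lem:rankone} gives
\[
L_c(v_{E'})=L_c(v_{K^+})\,L_p(v_{E'}).
\]
The element $c$ is addable to both $E'$ and $K^+$. By \ref{C2} and \eqref{eq:zero}, we get $L_p(v_E)=L_p(v_{E'})>0$.

\medskip
It remains to check \ref{C3} for each column $b$ of $\eta^\tau$.
If $b\in B$, it holds with $\varepsilon_{b,K}=0$.
If $b\notin B$, then $c\notin b^+$, so the numbers $L_p(v_{b^+})$ do not depend on $\tau$.
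Thus \ref{C3} holds with $\varepsilon_{c,K}$ multiplied by $\tau$ and all other parameters unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Propositions~\ref{prop:necessary} and \ref{prop:sufficient} give mutually inverse continuous maps between $\Rc(\Oc(P))$ and $\Omega$.
Now apply Lemma~\ref{lem:open} and Proposition~\ref{prop:contract}.
\end{proof}

\section{Proof of {\rm (iv)} $\Rightarrow$ {\rm (i)} in Theorem~\ref{thm:main1}}\label{sec:converse}

Suppose that $\Inc(c)$ has two distinct components $K$ and $K'$.
By Lemma~\ref{lem:open} and Proposition~\ref{prop:sufficient}, for small $\tau$ there is a realization $Q_\tau$ with $\varepsilon_{c,K}=\tau$ and all other parameters equal to zero.
We have $Q_0=\Oc(P)$.

Let $X$ be the set of edges of $H(P)$ not incident with $c$.
In $Q_0$, all $n_e$ with $e\in X$ vanish at $\eb_c$. So $X$ is not spanning in $\Mh(Q_0)$.

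Now let $\tau\neq0$, and suppose that all $n_e$ with $e\in X$ vanish at a vector $z$.
The set $X$ includes every facet containing one of the three faces
\[
[c^+,\up c],\qquad[K\cup c^+,P],\qquad[K'\cup c^+,P].
\]
Apply Lemma~\ref{lem:flat}(b).
The first face shows that $z=\lambda\eb_c+\mu v_{c^+}$ for some $\lambda,\mu\in\RR$.
The other two show that $y_p(z)=0$ for $p\in K\cup K'$.
Choose maximal elements $p\in K$ and $p'\in K'$. By \ref{C3},
\[
(\lambda\tau+\mu)\,L_p(v_{c^+})=0,\qquad\mu\,L_{p'}(v_{c^+})=0.
\]
By \ref{C2}, it follows that $z=0$. Hence $X$ is spanning in $\Mh(Q_\tau)$.

By Lemma~\ref{lem:semi}, for small $\tau\neq0$ the matroid $\Mh(Q_\tau)$ is not isomorphic to the cycle matroid of $H(P)$.
So (iv) fails, and Theorem~\ref{thm:main1} is proved. \qed

\section{Flow polytopes}\label{sec:flow}

We may assume that $G=\widetilde G$. Then every internal vertex has at least two incoming and at least two outgoing edges.
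Let $E$ be the set of edges, $U$ the set of internal vertices, and $\delta(w)$ the set of edges at a vertex $w$.
The cone over $\Fc(G)$ is the set of nonnegative vectors in $\RR^E$ satisfying flow conservation at all vertices of $U$.
Its dimension is $d+1=|E|-|U|$.

For order polytopes, we asked whether the star of a vertex remains dependent in the dual of the facet-normal matroid.
Here the stars are dependent in the facet-normal matroid itself, and the next lemma shows that this persists.

\begin{lem}\label{lem:star}
Suppose that no two internal vertices are joined by parallel edges, and let $w\in U$.
Then in every $R$-realization of $\Fc(G)$ there is a relation
\[
\sum_{e\in\delta(w)}r^w_e\,n_e=0
\]
in which all coefficients $r^w_e$ are units.
\end{lem}

\begin{proof}
We first show that every $u\in U\setminus\{w\}$ is reached from $s$ by a directed path avoiding $w$.
Otherwise, take the first exception $u$ in a topological order.
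Every edge entering $u$ must then come from $w$, and there are at least two such edges, a contradiction.
By symmetry, $u$ also reaches $t$ by a directed path avoiding $w$.
Consequently, every edge outside $\delta(w)$ lies on a directed $s$--$t$ path avoiding $w$.

Let $\Phi$ be the face defined by $x_e=0$ for $e\in\delta(w)$.
By the above, the facets containing $\Phi$ are exactly those in $\delta(w)$, and
\[
\dim\Phi+1=(|E|-|\delta(w)|)-(|U|-1).
\]
By Lemma~\ref{lem:flat}(b), the module $N_\Phi$ is free of rank $|\delta(w)|-1$.
So the kernel $Z$ of the surjection $R^{\delta(w)}\to N_\Phi$ is a direct summand of rank one.
In particular, the coordinates of the elements of $Z$ generate the unit ideal.

Let $f$ enter $w$ and let $g$ leave $w$. Choose a directed $s$--$t$ path $\pi$ through $f$ and $g$.
Every $r\in Z$ satisfies $r_fn_f(v_\pi)+r_gn_g(v_\pi)=0$.
Hence all coordinates on $Z$ are fixed unit multiples of one another.
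So some $r\in Z$ has one coordinate equal to $1$, and then all its coordinates are units.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
The implications (ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv) hold for the same reasons as in Theorem~\ref{thm:main1}.

(i) $\Rightarrow$ (ii).
Take an $R$-realization and the relations $r^w$ of Lemma~\ref{lem:star}.
By (i), the bipartite graph of incidences between $U$ and $E$ is a forest.
Working outward from a root in each of its components, we can multiply the functionals $n_e$ and the relations $r^w$ by units so that $r^w_e=1$ for the edges entering $w$ and $r^w_e=-1$ for the edges leaving $w$.
For a directed $s$--$t$ path $\pi$, these relations say that the units $n_e(v_\pi)$ with $e\in\pi$ are all equal.
So the slack matrix is a rescaling of the path-edge incidence matrix, and Lemma~\ref{lem:graphic} applies.

(iv) $\Rightarrow$ (i).
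Suppose that $G\setminus\{s,t\}$ contains an undirected cycle $C$, possibly of length two. Fix an edge $f$ of $C$.
For small $\tau$, put $\gamma_f=1+\tau$ and $\gamma_e=1$ for $e\neq f$.
Consider the classical space of flows with gains
\[
V_\tau=\Bigl\{x\in\RR^E:\sum_{e\text{ enters }w}\gamma_ex_e=\sum_{e\text{ leaves }w}x_e\ \text{ for all }w\in U\Bigr\};
\]
see \cite{Zas} for the associated matroids.
Its equations are independent, as one sees from a topological order. So $\dim V_\tau=d+1$.
For each directed $s$--$t$ path $\pi$, there is a unique nonnegative vector $v_\pi\in V_\tau$ with support $\pi$ and coordinate sum $1$.
With $n_e=x_e|_{V_\tau}$, Proposition~\ref{prop:slack} gives a continuous family of labelled realizations $Q_\tau$, and $Q_0$ is projectively equivalent to $\Fc(G)$.

A vector of $V_\tau$ supported on $C$ is determined by one of its entries on $C$.
Going once around $C$ multiplies that entry by $(1+\tau)^{\pm1}$.
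Hence a nonzero such vector exists if and only if $\tau=0$.
Equivalently, $E\setminus C$ is spanning in $\Mh(Q_\tau)$ if and only if $\tau\neq0$.
By Lemma~\ref{lem:semi}, condition (iv) fails.
\end{proof}

\begin{rmk}
Theorem~\ref{thm:main3} produces projectively unique flow polytopes which are not affinely equivalent to order polytopes.
An example is given by the graph $\Fc_{33}^{(4)}$ of \cite[Section~4]{HO}. It has no idle edges, it is not $st$-planar, and its internal vertices induce a star.
We do not know whether the realization space of every flow polytope is contractible.
\end{rmk}

\end{document}
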